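\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\sP}{\mathsf P}

\begin{document}
\title{The longest loose cycle in a sparse random hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

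\begin{abstract}
We prove a law of large numbers for the longest loose cycle and the longest loose path in the $r$-uniform binomial random hypergraph, for every $r\ge3$ and every constant average degree $d$. The limit $\lambda_r(d)$ is continuous and is given by a variational formula. Throughout the supercritical regime it is strictly smaller than the bound which Cooley, Kang and Zalla derived from the loose core.

We also close the factor of $8$ between their bounds near the phase transition. For $d=\frac{1+\eps}{r-1}$ and $\eps\to0$ we show that $\lambda_r(d)\sim c_*\eps^2/(r-1)^2$, where $c_*$ is the corresponding constant for random graphs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that for $d>1$ the random graph $G(n,d/n)$ contains a path of linear length with high probability (whp). Erd\H{o}s conjectured that the length of its longest cycle, divided by $n$, converges to a constant $\lambda_2(d)$. Anastos and Frieze~\cite{AF} proved this for large $d$, and Bai, Wu and Yan~\cite{BWY} recently proved it for all $d$. For $d=1+\eps$ with $\eps$ small, {\L}uczak~\cite{Lu} showed that the length has order $\eps^2n$. The constant is at least $1.581$ by Anastos~\cite{An} and at most $1.7395$ by Kemkes and Wormald~\cite{KW}.

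For loose paths in hypergraphs, the phase transition was located by Cooley, Garbe, Hng, Kang, Sanhueza-Matamala and Zalla~\cite{CG}. Cooley, Kang and Zalla~\cite{CKZ} then found the degree distribution of the \emph{loose core}, which contains every loose cycle, and deduced an upper bound on the length $L_C$ of the longest one. At average degree $\frac{1+\eps}{r-1}$ they obtained that whp
\begin{equation}\label{eq:old}
\Big(\frac{\eps^2}{4(r-1)^2}+O(\eps^3)\Big)n\le L_C\le\Big(\frac{2\eps^2}{(r-1)^2}+O(\eps^3)\Big)n .
\end{equation}
They left open both the asymptotic value of $L_C$ and whether $L_C$ is concentrated at all. We are not aware of any later improvement.

We show that $L_C/n$ converges at every average degree, and we replace~\eqref{eq:old} by matching bounds. The argument for graphs in~\cite{BWY} represents systems of paths as weighted matchings. For $r\ge3$ the edges of a loose cycle also compete for their private vertices, so that representation is not available. Nor do we know the convexity needed for the interpolation method of~\cite{BGT}.

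\subsection{Setup}
Fix $r\ge3$ and $d>0$, and let $p=(d+o(1))/\binom{n-1}{r-1}$. In $H^r(n,p)$, the $r$-subsets of $[n]$ are edges independently with probability $p$. A \emph{loose path} is a sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. A \emph{loose cycle} is the cyclic analogue, with distinct shared vertices. Length means number of edges, and $L_P,L_C$ are the greatest lengths of a loose path and a loose cycle in $H^r(n,p)$.

Put $d^*=\frac1{r-1}$. Let $\rho$ be the largest solution of $1-\rho=e^{-d\hat\rho}$, where $\hat\rho=1-(1-\rho)^{r-1}$, and let
\[
\beta=\tfrac dr\Pr(\Bi(r,\rho)\ge2),\qquad \gamma=\Pr(\Po(d\hat\rho)\ge2).
\]
The general bound of~\cite{CKZ} is that whp $L_C\le(\min\{\beta,\gamma\}+o(1))n$.

\subsection{Main results: loose cycles and paths}

\begin{theorem}\label{thm:main}
For each $r\ge3$ there is a continuous non-decreasing function $\lambda_r$ on $(0,\infty)$ such that for all $d,\delta>0$, with probability $1-e^{-\Omega(n)}$,
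\[
|L_C-\lambda_r(d)n|\le\delta n\qquad\text{and}\qquad|L_P-\lambda_r(d)n|\le\delta n .
\]
If $d\le d^*$ then $\lambda_r(d)=0$. If $d>d^*$ then $0<\lambda_r(d)<\min\{\beta,\gamma\}$.
\end{theorem}

The limit is $\lambda_r(d)=\lim_{k\to\infty}k\mu_k(d)$, where $\mu_k(d)$ is given by the variational formula in Theorem~\ref{thm:pack}. Close to the threshold it depends on $r$ only through a scaling factor.

\begin{theorem}\label{thm:crit}
There is an absolute constant $c_*\in[1.581,1.7395]$, defined in~\eqref{eq:cstar}, such that for every fixed $r\ge2$, as $\eps\downarrow0$,
\[
\lambda_r\Big(\frac{1+\eps}{r-1}\Big)=(c_*+o(1))\frac{\eps^2}{(r-1)^2}.
\]
\end{theorem}

\subsection{Key proof techniques}
As in~\cite{BWY}, we replace the cycle by a system of paths, control the dependence on $d$, and join the paths by sprinkling. The main task is to show that the largest number of disjoint loose paths of length $k$ has a scaling limit. We encode good packings along a subsequence of $n$ by a random colouring of an infinite hypertree, and prove that this colouring can be realised for \emph{all} large $n$. For regular graphs, the question of such a transfer was raised by Backhausz, Bordenave and Szegedy~\cite{BBS}.

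The transfer has two steps. First, entropy inequalities of the kind found in~\cite{BS,BC} force a Bethe functional to be non-positive at every fixed point of belief propagation. Here we use the idea from coding theory that the functional is monotone along density evolution~\cite{KY}, and the notion of endogeny~\cite{AB}. Second, this non-positivity shows that a hypergraph with a planted colouring is close to the unplanted one. That step adapts the cavity scheme of~\cite{ASS,CO} and the pinning method of~\cite{Mo}; see also~\cite{DM}. For Theorem~\ref{thm:crit} we compare the core with the weighted cubic graph used in~\cite{Lu,KW}.

\subsection{Paper overview}
Section~\ref{sec:pre} collects standard tools. Section~\ref{sec:trees} states the packing theorem, from which Section~\ref{sec:main} deduces the main results. Section~\ref{sec:att} splits the packing theorem into three lemmas and proves the first. The other two are proved in Sections~\ref{sec:fix} and~\ref{sec:cav}, using the planted model of Section~\ref{sec:plant}.

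\section{Preliminaries and notation}\label{sec:pre}

In the Poisson hypergraph $\bH(n,z)$, each ordered tuple in $[n]^r$ is an edge with multiplicity $\Po(z)$, independently. Tuples with a repeated vertex are never used in paths. Put $z_n(d)=d/(rn^{r-1})$ and $\bH_n(d)=\bH(n,z_n(d))$. Ignoring orders, multiplicities and degenerate tuples, for $d'<d<d''$ and large $n$ we may couple
\begin{equation}\label{eq:sand}
\bH_n(d')\subseteq H^r(n,p)\subseteq\bH_n(d'').
\end{equation}

We write $\Ent$ for Shannon entropy, $D(\cdot\|\cdot)$ for relative entropy, and $h(x)=x\log x-x+1$. Let $G$ be a random hypergraph on $[n]$ with a vertex colouring $\sigma$. Then $K(G)$ is the relative entropy of $G$ with respect to a \emph{reference} Poisson hypergraph, by default $\bH_n(d)$. Likewise $J(G)$ is that of $(G,\sigma)$ with respect to the reference with an independent uniform colouring. Thus $K\le J$. The next two facts are standard.

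\begin{fact}\label{fact:conc}
If adding an edge changes $F$ by at most $1$, then $\log\E e^{\theta(F-\E F)}\le d\theta^2n$ on $\bH_n(d)$ for $|\theta|\le1$. Hence $\E F(G)\le\E F(\bH_n(d))+d\theta n+K(G)/\theta$ for $0<\theta\le1$.
\end{fact}

\begin{fact}\label{fact:thin}
Let $X$ be a point process with a density with respect to a Poisson process of finite intensity $\mu$. Give its points independent uniform times in $[0,1]$. Let $X_u$ consist of those with time at most $u$, and let $L_u$ be its density with respect to intensity $u\mu$. The birth rate $w_u(y)=L_u(X_u+y)/L_u(X_u)$ is a martingale in $u<1$, and the relative entropy of $X_u$ is
\[
\int_0^u\!\!\int\E\,h(w_s(y))\,\mu(dy)\,ds .
\]
In particular, the inner integral is non-decreasing in $s$.
\end{fact}

The \emph{factor graph} of a hypergraph is the incidence graph between its vertices (\emph{variable nodes}) and its edges (\emph{factor nodes}). We call its $2$-core simply the \emph{core}. A loose cycle of length $\ell$ gives a cycle in the core with $\ell$ nodes of each kind. The following is proved in~\cite[Sections 3 and 7]{CKZ} and is classical for $r=2$.

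\begin{fact}\label{fact:core}
For $d>d^*$ and $j\ge2$, whp the core of $H^r(n,p)$ has $(\Pr(\Po(d\hat\rho)=j)+o(1))n$ variable nodes and $(\frac dr\Pr(\Bi(r,\rho)=j)+o(1))n$ factor nodes of degree $j$. Given its degrees, it is a bipartite configuration model conditioned on an event whose probability is whp bounded away from $0$.
\end{fact}

We join paths by the depth-first search argument of~\cite{BKS}.

\begin{lemma}\label{lem:dfs}
Consider $m\ge4b$ \emph{pieces} and a set of directed \emph{connectors} between them, some pairs of which conflict. Suppose that for any disjoint sets $X,Y$ of $b$ pieces and any set of at most $m$ connectors, some connector from $X$ to $Y$ conflicts with none of that set. Then at least $m-4b$ pieces can be joined in a cycle without conflicts.
\end{lemma}
\begin{proof}
Run a depth-first search, never using a connector that conflicts with an earlier one. At some moment the finished and the unvisited pieces are equally many, and by assumption there are fewer than $b$ of each. The stack is then a path of at least $m-2b$ pieces. Connect one of its last $b$ pieces to one of its first $b$.
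\end{proof}

\section{Coloured hypertrees}\label{sec:trees}

Let $\Omega$ be the space of rooted, locally finite $r$-uniform hypertrees with vertex colours in $[q]$ and edge \emph{marks} in $[0,1]$, with the local topology. Marks are auxiliary: they are always independent and uniform given the coloured tree. Deleting an edge $e$ at the root $o$ of $\omega$ leaves rooted trees $\omega^e_1,\dots,\omega^e_r$. We list the one containing $o$ first and the others in random order.

\begin{definition}
A law $\nu$ on $\Omega$ is \emph{$d$-tame} if its uncoloured tree is the Galton--Watson hypertree with $\Po(d)$ child edges per vertex, and
\begin{equation}\label{eq:tame}
\E_\nu\sum_{e\ni o}g(\omega^e_1,\dots,\omega^e_r)=d\int gW\,d\nu^{\otimes r}\qquad\text{for all }g\ge0,
\end{equation}
where $W$ is symmetric, does not depend on marks, and is bounded away from $0$ and $\infty$.
\end{definition}

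Fix such a $\nu$, and discard colours of probability zero. Let $\sP$ be the law of a tree whose root has a uniform colour and $\Po(d)$ edges, with independent subtrees of law $\nu$ at its children. Induction on the root degree in~\eqref{eq:tame} shows that $\nu$ has a density $V$ with respect to $\sP$, and that
\begin{equation}\label{eq:VW}
V(\omega)=V(\omega^e_1)\,W(\omega^e_1,\dots,\omega^e_r),\qquad|\log V|=O(1+\deg o).
\end{equation}

A \emph{signal} is a random variable coupled with $\omega\sim\nu$. We identify it with the law $\pi$ of the \emph{posterior} $m$, the conditional law of $\omega$ given the signal. Signals are thus the laws of random probability measures with mean $\nu$, and they form a compact convex metrisable set. Write $\pi\preceq\pi'$ if $\pi$ can be simulated from $\pi'$. By the Blackwell--Strassen theorem this is the convex order, so it is closed and monotone sequences converge. Functions on $\Omega$ and $\sigma$-algebras (modulo null sets) are signals, and on $\sigma$-algebras $\preceq$ is inclusion.

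Given $\pi$, let $T\pi$ be the signal which shows the edges at the root, without marks, and applies $\pi$ independently to the subtree at each child. Let $S(\pi)$ be the relative entropy between the laws of this observation under $\nu$ and under $\sP$. For independent $m_i\sim\pi_i$ put
\[
Q(\pi_1,\dots,\pi_r)=\E\,h\Big(\int W\,dm_1\cdots dm_r\Big),
\]
and extend $Q$ multilinearly. With $Q(\pi)=Q(\pi,\dots,\pi)$, the \emph{Bethe functional} is
\[
\cB(\pi)=S(\pi)-\tfrac{(r-1)d}{r}\,Q(\pi).
\]
The map $T$ is monotone. As all posteriors have mean $\nu$, approximating $V$ and $W$ in $L^1$ by local functions causes errors which are small uniformly in $\pi$. Hence $T,S,Q$ are continuous.

\begin{definition}
A tame law is \emph{quiet} if $\cB(\pi)\le0$ whenever $T\pi=\pi$.
\end{definition}

Let $M_k(H)$ be the largest number of vertex-disjoint loose paths of length $k$ in $H$. A \emph{monochromatic component} is a component of the hypergraph of monochromatic edges. Let $\Psi_k(\nu)$ be the probability that the monochromatic component of the root is a loose path of length $k$, divided by $k(r-1)+1$.

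\begin{theorem}\label{thm:pack}
For all $k\ge1$ and $d>0$,
\[
\lim_{n\to\infty}\tfrac1n\E M_k(\bH_n(d))=\mu_k(d):=\sup\{\Psi_k(\nu):q\ge1,\ \nu\text{ is $d$-tame and quiet}\}.
\]
\end{theorem}

\section{From packings to cycles: Proofs of main results}\label{sec:main}

\subsection{Dependence on the degree}
The function $\mu_k$ is trivially $1$-Lipschitz. For sprinkling we need a Lipschitz constant which tends to zero with $k$.

\begin{lemma}\label{lem:lip}
On each compact subinterval of $(0,\infty)$, $\mu_k$ has Lipschitz constant $O(k^{-1/2})$.
\end{lemma}
\begin{proof}
Call a vertex or edge of $H=\bH(n,z)$ \emph{essential} if deleting it lowers $M_k$, necessarily by one. Let $f(n,z)=\E M_k(H)$ and $D_n=\frac zn\partial_zf(n,z)$. The expected number of essential edges is $nD_n$, and the vertex $v=n$ is essential with probability $f(n,z)-f(n-1,z)$.

All essential edges lie in one packing. So they cover at least $r-1$ times as many vertices, and all of these are essential. We now find further essential vertices. Given $H-v$, let $g$ be the probability that an edge consisting of $v$ and $r-1$ uniform vertices raises $M_k(H-v)$. If $v$ has exactly two edges and each alone raises $M_k(H-v)$, then $v$ is essential but lies in no essential edge. This has probability $\Omega(\E g^2)$.

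Since $r\ge3$, every edge of a packing has a vertex in no other edge of the packing, and that vertex may be replaced by a new one. So a uniform edge on $[n-1]$ raises $M_k(H-v)$ with probability at most $rg$, which gives $D_{n-1}=O(\E g)$. Thus, for some $c>0$ independent of $k$,
\begin{equation}\label{eq:ess}
f(n,z)-f(n-1,z)\ge(r-1)D_n+cD_{n-1}^2 .
\end{equation}
Take $z=z_n(e^s)$ and $F_n(s)=f(n,z)$, so that $f(n-1,z)=F_{n-1}(s-(r-1)\log\frac n{n-1})$. Integrate over $[s_0,s_1]$ and put $\delta=\mu_k(e^{s_1})-\mu_k(e^{s_0})$. By Theorem~\ref{thm:pack}, $\int D_n$ and $\int D_{n-1}$ tend to $\delta$, and $\int f(n-1,z)=\int F_{n-1}-(r-1)\delta+o(1)$. By~\eqref{eq:ess} and Cauchy--Schwarz,
\[
\int_{s_0}^{s_1}(F_n-F_{n-1})\,ds\ge\frac{c\delta^2}{s_1-s_0}-o(1).
\]
Summing over $n$ and using $F_n\le n/k$ gives $c\delta^2\le(s_1-s_0)^2/k$.
\end{proof}

\subsection{The law of large numbers}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
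Fix a small $\eta>0$, let $k$ be large, and put $d_\pm=d\pm k^{-3/4}$. By Lemma~\ref{lem:lip}, $k\mu_k(d_\pm)=k\mu_k(d)+O(k^{-1/4})$. Cutting a path into pieces shows $L_C\le L_P+1\le(k+1)(M_k+1)$. So~\eqref{eq:sand}, Theorem~\ref{thm:pack} and Fact~\ref{fact:conc} give $L_P+1\le(k\mu_k(d)+\eta)n$ with probability $1-e^{-\Omega(n)}$.

With the same probability, $\bH_n(d_-)$ contains disjoint loose paths of length $k$ with at least $(k\mu_k(d)-\eta)n$ edges in total. We may assume that this exceeds $10\eta n$. Put $b=\lceil\eta n/k\rceil$. Discard $b$ paths, and let $U$ be their vertex set, so $|U|\ge\eta n$. The other paths are the pieces. The \emph{head} and \emph{tail} of a piece are the vertex sets of its first and last $\lceil\eta k\rceil$ edges.

Add an independent copy of $\bH_n(k^{-3/4}/2)$. A connector is a new edge with one vertex in the tail of a piece, one in the head of another, and $r-2$ in $U$. Connectors conflict if they meet in $U$. Given two disjoint sets of $b$ pieces and at most $rn/k$ forbidden vertices of $U$, there are $\Omega_\eta(n^r)$ potential connectors. All are absent with probability $\exp(-\Omega_\eta(k^{-3/4}n))$, while there are $\exp(O(n\log k/k))$ choices of these sets. So Lemma~\ref{lem:dfs} applies with probability $1-e^{-\Omega(n)}$.

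In each piece of the resulting cycle, take the shortest subpath from its entry vertex to its exit vertex. Together with the connectors, these subpaths form a loose cycle. Hence $L_C\ge(k\mu_k(d)-O(\eta))n$.

Thus $L_C/n$ and $L_P/n$ are within $O(\eta)$ of $k\mu_k(d)$ for every large $k$, where the bound on $k$ is locally uniform in $d$. So $k\mu_k$ is locally uniformly Cauchy. Its limit $\lambda_r$ is continuous and non-decreasing, and has the stated concentration property.

By~\cite{CKZ}, $\lambda_r$ vanishes below $d^*$, and so by continuity also at $d^*$. It is positive above $d^*$ by~\eqref{eq:old} and monotonicity. Finally let $d>d^*$. By Fact~\ref{fact:core}, whp the core has $\Omega(n)$ nodes of each kind which have degree three and three neighbours of degree two. A cycle misses one of these three neighbours, and each missed node is counted at most twice. Since the core has $(\gamma+o(1))n$ variable nodes and $(\beta+o(1))n$ factor nodes, $\lambda_r(d)<\min\{\beta,\gamma\}$.
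\end{proof}

\subsection{Shortly after the phase transition}
Let $\Gamma_N$ be the cubic configuration model on $N$ vertices, with independent exponential edge weights of mean one. Let $F_B$ be the maximum, over families of vertex-disjoint paths, of the total weight minus $B$ times the number of paths. A switching changes $F_B$ by at most $O(B)$ plus the weights involved, so the exposure martingale gives $\mathrm{Var}\,F_B=O_B(N)$. Since $F_B$ decreases in $B$, we may define
\begin{equation}\label{eq:cstar}
c_*=\lim_{B\to\infty}\limsup_{N\to\infty}\frac{4}{3N}\E F_B(\Gamma_N).
\end{equation}
The total weight is about $3N/2$, so $c_*/2$ is the proportion of it that few paths can cover.

A \emph{thread} is a maximal path whose inner nodes have degree two. In this subsection $o_\eps(1)$ tends to zero when first $n\to\infty$ and then $\eps\to0$.

\begin{claim}\label{cl:couple}
Consider a bipartite configuration model with $A+O(N)$ nodes of degree two on each side, $N=\Theta(\eps A)$ designated nodes of degree three, and at most $\zeta N$ further half-edges, where $\zeta$ is small. It can be coupled with $\Gamma_N$ so that whp all but $(O(\zeta)+o_\eps(1))N$ edges of $\Gamma_N$ are represented by threads with the same ends. An edge of weight $w$ is represented by a thread with $((1+O(\zeta))w+o_\eps(1))\frac{2A}{3N}$ nodes on each side.
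\end{claim}
\begin{proof}
Expose the threads one at a time. Suppose that $X$ half-edges are unpaired on each side, and that $Z$ unpaired half-edges in total belong to nodes of degree other than two. Initially $X/Z=(1+O(\zeta+\eps))\frac{2A}{3N}$.

While $Z/X=\Theta(\eps)$, each of these $Z$ half-edges is hit in the next two steps with probability $(1+O(\eps))/X$. So the end of the thread is uniform up to $O(\eps)$ in total variation, and its number of nodes per side, divided by $X/Z$, is asymptotically an independent exponential variable. Each thread lowers $Z$ by $2$. It lowers $X$ by an amount with mean $(2+O(\eps))X/Z$ and geometric tails. By the differential equation method, whp $X/Z$ changes by a factor $1+O(\eps\log\frac1\eps)$ before $Z$ falls to $\eps N$.

Now couple the ends with a uniform pairing step by step, repairing each disagreement by a switching. Removing the further half-edges alters $O(\zeta N)$ more pairs.
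\end{proof}

Whp any small proportion of the edges of $\Gamma_N$ has a small proportion of the weight. Hence the representing threads contain all but a small proportion of the nodes.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $r\ge2$ and $d=\frac{1+\eps}{r-1}$. Both $\rho$ and $d\hat\rho$ equal $\frac{2\eps}{r-1}+O(\eps^2)$. Put $A=2\eps^2n/(r-1)^2$ and $N=\frac23\eps A$. By Fact~\ref{fact:core}, the core has $(1+O(\eps))A$ nodes of degree two on each side. It has $(1+O(\eps))N$ nodes of degree three, of which a proportion $\frac1{r-1}+O(\eps)$ are variable nodes, and $O(\eps N)$ further half-edges. We may work in the configuration model, and must show that $\lambda_r(d)n=(c_*/2+o_\eps(1))A$.

\emph{Upper bound.} Apply Claim~\ref{cl:couple} with $\zeta=O(\eps)$. The representing threads on any cycle of the core give $o_\eps(1)N$ disjoint paths in the cubic graph. So for fixed $B$, whp $L_C\le(\frac2{3N}F_B+o_\eps(1))A$. Now let $B\to\infty$.

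\emph{Lower bound.} Choose constants $1\gg\eta\gg\theta\gg\eps$. First expose one thread at each of $\theta N$ variable nodes of degree three. Call it a \emph{link} if it ends at another such variable node and neither end meets another exposed thread. The ends are nearly uniform, so whp there are $\Omega(\theta N)$ links, and $O(\theta^2N)$ nodes meet two exposed threads. The exposed threads use $O(\theta A)$ nodes.

Thus Claim~\ref{cl:couple} applies to the unexposed half-edges with $\zeta=O(\theta^2)$. Since $L_C/n$ converges, we may restrict to a subsequence on which the upper limit in~\eqref{eq:cstar} is attained for $B=\theta^{-2}$. An optimal family has $O(N/B)$ paths. Hence whp the unexposed part contains $O(\theta^2N)$ disjoint paths with at least $(c_*/2-\eta)A$ variable nodes.

Call a variable node of this part \emph{free} if it has degree two in the core or is the end of a link. The unexposed pairing is invariant under permutations of the free nodes. We may therefore choose the paths first, and then place the ends of the links at uniformly random free nodes.

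Before placing them, delete from the paths each factor node of core degree at least three which is within distance two of another non-free node of core degree at least three. Such a node meets a thread of the core of length at most two, so there are only $o_\eps(1)N$ of them. Call a free node \emph{eligible} if it has no neighbour of core degree at least three. All but $O(N)$ variable nodes on the paths are eligible.

Cut the paths into $m=\Theta(\theta^{3/2}N)$ pieces with equally many eligible nodes, which loses $O(\theta^{1/2}A)$ nodes. The head and tail of a piece are the first and last $\eta$-fraction of its eligible nodes. Given two sets of $\eta m$ pieces, no link goes from a tail in the first to a head in the second with probability $\exp(-\Omega(\eta^4\theta N))=o(4^{-m})$. Lemma~\ref{lem:dfs} now gives a cycle in the core with at least $(c_*/2-O(\eta))A$ factor nodes.

It remains to check that this cycle is loose. Let $a$ be one of its factor nodes, and let $av$ be an incidence which it does not use. If $v$ were on the cycle, then $v$ would be either a non-free node of core degree at least three or the end of a used link. We excluded both possibilities. If $v$ were off the cycle and adjacent to another of its factor nodes $a'$, then $v$ would lie in the core and $a,a'$ would have core degree at least three. We excluded this too. So the cycle is loose.

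Finally, the case $r=2$ and~\cite{An} give $c_*\ge1.581$. Applying~\cite{KW} with $\eps\to0$ sufficiently slowly gives $c_*\le1.7395$.
\end{proof}

\section{Attained laws}\label{sec:att}

Random coloured hypergraphs $G_n$ on $[n]$ \emph{converge} to a $d$-tame law $\nu$ if the empirical law of their rooted coloured neighbourhoods tends to $\nu$ in probability and $e(G_n)/n\to d/r$ in $L^1$. The degree of a uniform vertex is then uniformly integrable. We call $\nu$ \emph{attained} if such $G_n$ exist along a subsequence of $n$ with $K(G_n)=o(n)$. Theorem~\ref{thm:pack} follows immediately from the next three lemmas.

\begin{lemma}\label{lem:A}
For each $\eta>0$, some attained $d$-tame law satisfies
\[
\Psi_k(\nu)\ge\limsup\tfrac1n\E M_k(\bH_n(d))-\eta .
\]
\end{lemma}

\begin{lemma}\label{lem:B}
Every attained tame law is quiet.
\end{lemma}

\begin{lemma}\label{lem:C}
Every quiet $d$-tame law satisfies $\Psi_k(\nu)\le\liminf\frac1n\E M_k(\bH_n(d))$.
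\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Let $H=\bH_n(d)$, and let $\cE(H,\sigma)$ count the monochromatic components which are loose paths of length $k$. Give each path of a largest packing, and each remaining vertex, an independent uniform colour. An edge meeting two of these classes is monochromatic with probability at most $1/q$. An extra edge within a class creates a short cycle in the factor graph, and the expected number of these is $O(1)$. Hence $\E\max_\sigma\cE\ge\E M_k-dn/q-O(1)$.

Given $H$, now sample $\sigma$ with probability proportional to $e^{b\cE(H,\sigma)}$. Then $\E\cE\ge\E\max_\sigma\cE-n(\log q)/b\ge\E M_k-\eta n$ for large constants $q,b$. Let $\nu_n$ be the empirical law of neighbourhoods, which is tight. Pass to a subsequence which realises the upper limit and on which $\nu_n$ converges in distribution to a random law $\nu_\infty$.

Adding an edge changes $\cE$ by at most $r$. So it multiplies the density of $(H,\sigma)$ with respect to the reference by a factor in $[C^{-1},C]$, where $C=e^{2br}$. Let $g\ge0$ be bounded and local, and let $Z_n$ be the empirical version of the left side of~\eqref{eq:tame}. For bounded continuous $\Phi\ge0$, Mecke's formula gives
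\[
\E[\Phi(\nu_n)Z_n]\le Cd\,\E\Big[\Phi(\nu_n)\int g\,d\nu_n^{\otimes r}\Big]+o(1),
\]
and the reverse inequality with $C^{-1}$. Hence almost surely $\nu_\infty$ satisfies~\eqref{eq:tame} with $C^{-1}\le W\le C$. The kernel $W$ is symmetric because $Z_n$ counts each edge from all its vertices.

Choose a tame $\nu$ in the support of $\nu_\infty$ with $\Psi_k(\nu)\ge\E\Psi_k(\nu_\infty)$. Condition on $(\nu_n,e(H)/n)$ lying in a slowly shrinking neighbourhood of $(\nu,d/r)$. This event has probability $e^{-o(n)}$, so $\nu$ is attained.
\end{proof}

\section{Planted hypergraphs}\label{sec:plant}

Fix a $d$-tame $\nu$, and let $\hat\nu$ be the first marginal of $W\nu^{\otimes r}$. Let $\cB^\bullet$ be defined like $\cB$, but with the root colour added to the observation. With $\cF$ the full $\sigma$-algebra, put
\[
\cI(\nu)=\cB^\bullet(\cF)=D(\nu\|\sP)-\tfrac{(r-1)d}rQ(\cF).
\]

Let $a$ be a function on $\Omega$ with finitely many values, called \emph{labels}, all of positive probability. For an $r$-tuple $j$ of labels, let $\alpha_j=\prod_i\nu(a=j_i)$, and let $W_j$ be the conditional mean of $W$ given these labels. The \emph{star} of a tree is the observation $Ta$, which has one entry of $r-1$ labels for each edge at the root. Let $V_a$ be its likelihood ratio between $\nu$ and $\sP$. In the \emph{coloured version}, a star also includes the root colour.

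Given a kernel $\psi$ from stars to labels, we build a random hypergraph on $[n]$ as follows.
\begin{enumerate}
\item Each vertex $v$ independently draws a star $s_v$ according to $\nu$. Its entries are \emph{half-edges}.
\item Each half-edge $e$ at $v$ draws its own label $a_{v,e}$ from $\psi(\cdot\,|\,s_v-e)$. Its $r$ labels are put in a uniform order. Its \emph{class} is $(j,i)$, where $j$ is the resulting tuple and $i$ is the position of its own label.
\item For each $j$, as many edges as possible are formed uniformly at random, each from one half-edge of each class $(j,1),\dots,(j,r)$. The other half-edges are discarded.
\end{enumerate}

Consider a labelled hypergraph with $e_j$ edges of type $j$. Let $P^*$ be the probability that it arises with nothing discarded, and let $P_0$ be the reference probability of the unlabelled hypergraph. Vertex $v$ receives the required classes with probability
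\[
e^{-d}\,V_a(s_v)\prod_{e\text{ at }v}\frac{d\,\alpha_{j(e)}}{r\,\nu(a=a_{v,e})}\,\psi(a_{v,e}\,|\,s_v-e),
\]
divided by the factorials of its class multiplicities, and by $q$ in the coloured version. These factorials cancel against the number of suitable groupings in step~(3), out of $\prod_j(e_j!)^{r-1}$ in all. Therefore
\begin{equation}\label{eq:count}
\frac{P^*}{P_0}\ge\prod_vV_a(s_v)\prod_{v,e}\psi(a_{v,e}\,|\,s_v-e)\prod_j\Pr\big(\Po(\tfrac{dn}r\alpha_j)=e_j\big)^{r-1},
\end{equation}
with equality if parallel edges have the same labels. If $e_j\sim\frac{dn}r\alpha_jW_j$ for all $j$, the last product is $\exp(-\frac{(r-1)d}rQ(a)n+o(n))$.

For a finite-valued $\phi$ on $\Omega$ and an integer $R$, put $a^{(0)}=\phi$ and $a^{(i+1)}=(\phi,Ta^{(i)})$, where a star with more than $R$ entries is replaced by a symbol $*$. Let $a_R=a^{(R)}$. Since $a^{(i+1)}$ determines $a^{(i)}$, the label $a_R$ is a function of $\phi$ and $Ta_R$. As $R\to\infty$, the $a_R$ increase to the $\sigma$-algebra $\bar\phi$ which records the shape of the tree with the value of $\phi$ on every descendant subtree. Note that $T\bar\phi\subseteq\bar\phi$.

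\begin{lemma}\label{lem:first}
If $G_n$ converges to $\nu$, then $\liminf J(G_n)/n\ge\cI(\nu)$. Moreover, for every finite-valued $\phi$,
\[
\liminf K(G_n)/n\ge\cB(\bar\phi)-d\,\Ent_{\hat\nu}(\phi\,|\,T\bar\phi).
\]
\end{lemma}
\begin{proof}
Let $a=a_R$. Give $G_n$ independent marks, and label each incidence $(v,e)$ by a local approximation of $a$ evaluated at $v$ in $G_n-e$. If the approximations improve slowly, the empirical laws of stars and edge types converge to those under $\nu$. Take $\psi$ to be the conditional law of $a$ given $Ta$ under $\hat\nu$, mixed with a small multiple of the uniform law.

By~\eqref{eq:tame} and~\eqref{eq:count}, for any $\eta>0$ we can arrange that whp $P^*/P_0\ge e^{cn}$, where $c=\cB(a)-d\,\Ent_{\hat\nu}(a|Ta)-\eta$. As $P^*$ has total mass at most one, whp $G_n$ lies in a set of reference probability at most $e^{-cn}$. Hence $\liminf K(G_n)/n\ge c$. Now $\Ent_{\hat\nu}(a_R|Ta_R)=\Ent_{\hat\nu}(\phi|Ta_R)$, and we let $R\to\infty$.

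For $J$, use the coloured version with $\phi$ the root colour. The entropy term then vanishes, and $\cB^\bullet(a_R)\to\cI(\nu)$.
\end{proof}

The \emph{planted hypergraph} $\bG_{n,R}$ of $\nu$ is the coloured version in which $\phi$ is the root colour, $a=a_R$, and $\psi$ is the deterministic rule computing $a_R$ from the coloured star. It is exchangeable, that is, invariant in law under permutations of $[n]$. Restrict it to $[N]$ and keep each edge with probability $u$. Write $K_n(N,u)$ and $J_n(N,u)$ for the relative entropies of the result, with reference $\bH(N,uz_n(d))$.

\begin{lemma}\label{lem:plant}
As $n\to\infty$ and then $R\to\infty$, $\bG_{n,R}$ converges to $\nu$ and $J_n(n,1)/n\le\cI(\nu)+o(1)$. For fixed $R$, uniformly in $n/2\le N\le n$ and $1/2\le u\le1$,
\begin{equation}\label{eq:scale}
K_n(N,u)=K_N\big(N,u(N/n)^{r-1}\big)+o(n).
\end{equation}
\end{lemma}
\begin{proof}
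By~\eqref{eq:tame}, class $(j,i)$ has expected size $\frac{dn}r\alpha_jW_j$ for every $i$. So the expected number of discarded half-edges is $O(\sqrt n)$. As in any configuration model with exponential degree tails, only $o(n)$ vertices are near a discarded half-edge or a short cycle. At any other vertex, the label computed from its star is its actual neighbourhood, truncated as in $a_R$. The stars are independent, so convergence follows.

The coloured hypergraph and the discarded half-edges determine all labels, by the recursion for $a^{(i)}$, and parallel edges receive equal labels. The discarded half-edges have entropy $O(\sqrt n\log n)$, and change the expected logarithm of~\eqref{eq:count} by $O(\sqrt n\log n)$. So $J_n(n,1)=n\cB^\bullet(a_R)+o(n)$.

The two hypergraphs in~\eqref{eq:scale} have the same reference and the same law of stars on $[N]$. Given the half-edges and the numbers $e_j$, both are uniform groupings. In both, $e_j$ differs from $u(N/n)^r\frac{dn}r\alpha_jW_j$ by $O(\sqrt n)$ in expectation. Hence they can be coupled to differ in $O(\sqrt n)$ edges in expectation. Their entropies, and their values of $\E\log P_0$, then differ by $O(\sqrt n\log n)$.
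\end{proof}

\section{Fixed points: Proof of Lemma~\ref{lem:B}}\label{sec:fix}

\subsection{Variation of the Bethe functional}
We need two variants of the observation $T\pi$.
\begin{itemize}
\item $T_\eps\pi$ additionally reveals each root edge with mark at most $\eps$, together with its mark and everything below it.
\item $T^t\pi$ hides the root edges with mark above $t$, and additionally reveals the root colour and the marks of the other root edges.
\end{itemize}
Let $\tilde T$ be one of $T,T_\eps,T^t$, and let $\tau$ be $1$, $1-\eps$ or $t$ respectively. Let $\tilde S$ be the corresponding relative entropy, and put $\tilde\cB=\tilde S-\tau\frac{(r-1)d}rQ$. We write $\cB_\eps$ and $\cB^t$ for the two variants. By~\eqref{eq:VW}, $\cB_\eps=\cB+O(\eps)$ uniformly.

For signals $\pi,\pi'$ write $\delta=\pi'-\pi$ and $\pi_u=\pi+u\delta$, where $0\le u\le1$. We claim that
\begin{equation}\label{eq:der}
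\frac{d}{du}\tilde\cB(\pi_u)=\tau(r-1)d\;Q(\tilde T\pi_u-\pi_u,\delta,\pi_u,\dots,\pi_u).
\end{equation}
Under $\sP$, the edges observed through the signal form a Poisson process of intensity $\tau d\,\pi_u^{\otimes(r-1)}$. Also $\tilde S=\E_\sP[\bar V\log\bar V]$, where $\bar V$ is the conditional mean of $V$ given the observation. By~\eqref{eq:VW}, adding a point $(m_2,\dots,m_r)$ multiplies $\bar V$ by $\bar W=\int W\,dm_1\cdots dm_r$, where $m_1$ is the posterior at the root. So the derivative of $\tilde S$ is the integral of $\E_\sP[\bar V\bar W\log\bar W+\bar V\bar W\log\bar V]$ against the derivative of the intensity. The second term is multilinear in $m_2,\dots,m_r$, and integrates to zero because all posteriors have mean $\nu$. The first gives $\tau(r-1)d\,Q(\tilde T\pi_u,\delta,\pi_u,\dots,\pi_u)$. This proves~\eqref{eq:der}.

Next refine each of the first two arguments of $Q$, keeping the others fixed. Let $W_{00},W_{10},W_{01},W_{11}$ be the four conditional means of $W$, and put $Z=W_{10}W_{01}/W_{00}$. The two refinements are conditionally independent, so $\E Z=1$. The mixed second difference of $Q$ equals $\E[W_{11}\log(W_{11}/Z)]$, and
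\begin{equation}\label{eq:super}
0\le\E[W_{11}\log(W_{11}/Z)]\le\E[(W_{11}-Z)^2/Z].
\end{equation}
For $\pi\preceq\pi'$ put $\Delta(\pi,\pi')=\max_uQ(\delta,\delta,\pi_u,\dots,\pi_u)$.

\begin{lemma}\label{lem:mono}\mbox{}
\begin{enumerate}
\item If $\pi$ and $\tilde T\pi$ are comparable, then $\tilde T^i\pi$ converges monotonically to a fixed point $\pi_\infty$ with $\tilde\cB(\pi_\infty)\ge\tilde\cB(\pi)$.
\item If $\pi\preceq\tilde T\pi\preceq\tilde T\pi'\preceq\pi'$, then $|\tilde\cB(\pi')-\tilde\cB(\pi)|\le(r-1)d\,\Delta(\pi,\pi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\pi'=\tilde T\pi$. If $\pi\preceq\pi'$, then $\pi_u\preceq\pi'\preceq\tilde T\pi_u$, so~\eqref{eq:der} is non-negative by~\eqref{eq:super}. If $\pi'\preceq\pi$, both orders reverse and the sign is the same. Iterate and use continuity. In (2), both $\pi_u$ and $\tilde T\pi_u$ lie between $\pi$ and $\pi'$, and $Q(\cdot,\delta,\pi_u,\dots,\pi_u)$ is monotone by~\eqref{eq:super}.
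\end{proof}

Let $f_1,f_2,\dots$ be the indicators of the unmarked coloured balls around the root. Put $\|m\|^2=\sum_i2^{-i}m(f_i)^2$ and $\iota(\pi)=\E\|m\|^2\in[0,1]$. For $\pi\preceq\pi'$ we have $\iota(\pi')-\iota(\pi)=\E\|m'-m\|^2$. If this vanishes, the posteriors of the unmarked tree agree, so $\cB(\pi)=\cB(\pi')$. By compactness, $\cB(\pi')-\cB(\pi)$ is uniformly small when $\pi\preceq\pi'$ and $\iota(\pi')-\iota(\pi)$ is small.

\begin{lemma}\label{lem:diag}
For each $\eta>0$ there is $C_\eta$ such that for every chain $\pi_0\preceq\dots\preceq\pi_l$ and every $I\subseteq[l]$,
\[
\sum_{j\in I}\Delta(\pi_{j-1},\pi_j)\le\eta+C_\eta\sum_{j\in I}\big(\iota(\pi_j)-\iota(\pi_{j-1})\big)^2 .
\]
\end{lemma}
\begin{proof}
Realise the chain as a filtration, independently in each of the $r$ coordinates. By multilinearity, we may assume at step $j$ that each of the last $r-2$ arguments is $\pi_{j-1}$ or $\pi_j$. In~\eqref{eq:super}, $Z$ is bounded below and $W_{11}-Z=s-xy$, where
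\[
x=W_{10}-W_{00},\qquad y=W_{01}-W_{00},\qquad s=W_{11}-W_{10}-W_{01}+W_{00}.
\]
Write $W=W'+W''$, where $W'$ is a finite linear combination of products of the $f_i$ and $\|W''\|_2$ is small. Split $x,y,s$ accordingly. Since $x,y$ are bounded,
\[
|s-xy|\le|s'|+|x'y'|+C(|s''|+|x''|+|y''|),
\]
with $C$ depending only on $W$.

The first two terms are $O_{W'}(\|m_1'-m_1\|\,\|m_2'-m_2\|)$. By independence, their mean square is $O_{W'}((\iota(\pi_j)-\iota(\pi_{j-1}))^2)$. Let $W''_j$ be the conditional mean of $W''$ given $\pi_j$ in all coordinates. The other terms have mean square $O(\|W''_j\|_2^2-\|W''_{j-1}\|_2^2)$, which sums over $j$ to $O(\|W''\|_2^2)$.
\end{proof}

\subsection{From signals to $\sigma$-algebras}
Lemma~\ref{lem:first} only concerns functions of the tree, so we must remove the extra randomness from a fixed point.

\begin{lemma}\label{lem:endo}
If $T\pi=\pi$ and $\eta>0$, then some $\sigma$-algebra $\cA=T\cA$ has $\cB(\cA)\ge\cB(\pi)-\eta$.
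\end{lemma}
\begin{proof}
Since $\pi\preceq T_\eps\pi$, Lemma~\ref{lem:mono} gives a fixed point $\pi^\eps=\lim_iT_\eps^i\pi$ of $T_\eps$ with $\cB(\pi^\eps)\ge\cB(\pi)-O(\eps)$. It increases with $\eps$. Choose a small $\eps$ at which the monotone function $\iota(\pi^\eps)$ has a finite derivative. Let $m$ be the posterior for $\pi^\eps$, and put $v=\E\|m-\E[m|\omega]\|^2$. We show that $v=0$.

For each $i$ we can realise $\pi^\eps$ as $T_\eps^i\pi^\eps$. We then see the shape of the top $i$ levels, everything below their edges of mark at most $\eps$, and conditionally independent signals at depth $i$. For an edge $e$ in the top $i$ levels whose subtrees are not revealed, let $m^e$ be the posterior when they are revealed as well. Let $b_j=\E\sum_e\|m^e-m\|^2$, summed over such edges in level $j\le i$. Since $\pi^\eps$ is a fixed point, $b_j$ does not depend on $i$. Given $\omega$, the posterior $m^e$ does not depend on the signals below $e$. So the Efron--Stein inequality, conditioned on $\omega$, gives $v\le b_i$.

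For $\eps'>\eps$ we have $\pi^{\eps'}\succeq T_{\eps'}^i\pi^\eps$. The marks of the edges $e$ above are uniform on $(\eps,1]$, independently of the observation and the unmarked tree. If $e$ is the only one with mark at most $\eps'$, then the new posterior of the unmarked tree agrees with $m^e$. By Fatou's lemma,
\[
\frac{d}{d\eps}\iota(\pi^\eps)\ge b_1+\dots+b_i\ge iv .
\]
As $i$ is arbitrary, $v=0$. So the posterior of the unmarked tree is a function of $\omega$.

Let $\cA'$ be the $\sigma$-algebra of events $E\subseteq\Omega$ with $m(E)\in\{0,1\}$ almost surely. That function is $\cA'$-measurable, so $\cB(\cA')=\cB(\pi^\eps)$. Also $T\cA'\preceq T\pi^\eps\preceq\pi^\eps$, so $T\cA'\subseteq\cA'$. By Lemma~\ref{lem:mono}(1), we can take $\cA=\bigcap_iT^i\cA'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
By Lemma~\ref{lem:endo}, it suffices to show $\cB(\cA_0)\le0$ for a $\sigma$-algebra $\cA_0=T\cA_0$. Fix $\eta>0$, put $\zeta=\eta/C_\eta$, and let $L$ be large. We construct fixed points $\cA_0\supseteq\cA_1\supseteq\cdots$ with posteriors $m_0,m_1,\dots$. Given $\cA_j$, let
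\[
\phi_j=\big(\lfloor Lm_j(f_i)+\theta_j\rfloor\big)_{i\le L},\qquad\cA_{j+1}=\bigcap_iT^i\bar\phi_j .
\]
By averaging, we can choose $\theta_j\in[0,1]$ so that
\begin{equation}\label{eq:offset}
\E\sum_{i\le L}\mathrm{dist}\big(Lm_j(f_i)+\theta_j,\mathbb Z\big)^{-1/2}\le3L .
\end{equation}
We have $\bar\phi_j\subseteq\cA_j$ and $\iota(\cA_j)-\iota(\bar\phi_j)\le L^{-2}+2^{-L}$. So for $L$ large, independently of $j$, Lemma~\ref{lem:mono}(1) shows that $\cA_{j+1}$ is a fixed point with
\[
\cB(\cA_{j+1})\ge\cB(\bar\phi_j)\ge\cB(\cA_j)-\eta\zeta .
\]
At most $1/\zeta$ steps lower $\iota$ by $\zeta$ or more, and together they lower $\cB$ by at most $\eta$. By Lemmas~\ref{lem:mono}(2) and~\ref{lem:diag}, the other steps together lower $\cB$ by at most $2(r-1)d\eta$. Hence $\cB(\bar\phi_j)\ge\cB(\cA_0)-O(\eta)$ for all $j$.

On the other hand, $\nu$ is attained, so Lemma~\ref{lem:first} gives
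\[
\cB(\bar\phi_j)\le d\,\Ent_{\hat\nu}(\phi_j\,|\,T\bar\phi_j)\le d\,\Ent_{\hat\nu}(\phi_j\,|\,\cA_{j+1}).
\]
As $j\to\infty$ we have $\E\|m_j-m_{j+1}\|^2\to0$. By~\eqref{eq:offset}, rounding $m_{j+1}$ in place of $m_j$ therefore recovers $\phi_j$ with probability tending to one. This also holds under $\hat\nu$, which has bounded density with respect to $\nu$. The number of values of $\phi_j$ is bounded, so the last entropy tends to $0$ by Fano's inequality. Thus $\cB(\cA_0)\le O(\eta)$.
\end{proof}

\section{Cavity argument: Proof of Lemma~\ref{lem:C}}\label{sec:cav}

Fix a quiet $d$-tame law $\nu$. We show that adding a vertex to a planted hypergraph, while thinning the edges to keep the average degree fixed, barely increases $K$.

\subsection{Thinning}
Let $\cF_t$ be generated by the marked component of the root in the edges with mark at most $t$. Let $\nu_t$ be the law of this component, with marks rescaled. By~\eqref{eq:tame} it is $td$-tame with kernel $\E[W|\cF_t^{\otimes r}]$. Moreover $T^t\cF_t=\cF_t$ and $\cI(\nu_t)=\cB^t(\cF_t)$.

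\begin{lemma}\label{lem:energy}
There is a sequence of pairs $(t,x)\to(1,1)$, with $t\le1$ and $x<1$, along which
\[
\frac{\cI(\nu_t)-x\,\cI(\nu_{tx^{r-1}})}{1-x}\le D(\nu\|\sP)+o(1).
\]
\end{lemma}
\begin{proof}
Let $s<t$. In the observation $T^u\cF_t$, root edges appear as $u$ grows at a rate which is a conditional mean of $W$, by~\eqref{eq:VW}. By Fact~\ref{fact:thin} and Jensen's inequality, its relative entropy grows at rate at most $dQ(\cF)$. Together with Lemma~\ref{lem:mono}(2) for $T^s$, this gives
\[
\cI(\nu_t)-\cI(\nu_s)\le(t-s)d\Big(Q(\cF)-\tfrac{r-1}rQ(\cF_t)\Big)+(r-1)d\,\Delta(\cF_s,\cF_t).
\]
Divide $[1-\theta,1]$ into $l$ equal intervals. On at least half of them, $\iota(\cF_t)$ increases by at most $2/l$. For large $l$, Lemma~\ref{lem:diag} with $\eta=\theta^2$ shows that one of them, $[s,t]$, has $\Delta(\cF_s,\cF_t)\le4\theta(t-s)$.

As $\theta\to0$ we have $Q(\cF_s),Q(\cF_t)\to Q(\cF)$ by martingale convergence. Hence
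\[
\frac{\cI(\nu_t)-\cI(\nu_s)}{t-s}\le\tfrac drQ(\cF)+o(1),\qquad\cI(\nu_s)\le D(\nu\|\sP)-\tfrac{(r-1)d}rQ(\cF)+o(1).
\]
Define $x$ by $s=tx^{r-1}$. Then $t-s\sim(r-1)(1-x)$, and the lemma follows.
\end{proof}

\subsection{Adding a vertex}

\begin{lemma}\label{lem:cav}
Let $(G^+,\sigma)$ be a sequence of exchangeable coloured hypergraphs on $[N+1]$ which converges to $\nu$, with reference intensity $(1+o(1))z_N(d)$. Put $v=N+1$ and $G=G^+-v$, and suppose that
\[
J(G^+)-J(G)\le D(\nu\|\sP)+o(1).
\]
Let $e\in[N+1]^r$ be uniform, and let $w(e)$ be the factor by which adding $e$ multiplies the density of $(G^+,\sigma)$. Then
\[
K(G^+)-K(G)\le\tfrac{(r-1)d}r\,\E\,h\big(\E[w(e)\,|\,G^+,Y^+,e]\big)+o(1)
\]
for some $Y^+$ consisting of independent randomness and at most $\log N$ bits computed from this randomness and $(G^+,\sigma)$.
\end{lemma}

\begin{proof}
Conditioning on $G$ or $G^+$ never includes the colours.

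\emph{Step 1: pinning.} Let $B(u)$ be the isomorphism type of the coloured ball of radius $b$ around $u$ in $G$, or $*$ if it has more than $b$ edges. Take independent uniform vertices $u_1,u_2,\dots$ and put $Y_l=(u_i,B(u_i))_{i\le l}$. The entropies $E_l=\Ent(B(u_{l+1})\,|\,G,Y_l,u_{l+1})$ are non-increasing and bounded in terms of $b$. So $E_l-E_{l+b}\le b^{-2}$ for some $l$ bounded in terms of $b$. Put $Y=Y_l$.

By the chain rule, the conditional joint law of the balls at $b$ further uniform vertices has expected relative entropy at most $1/b$ from the product of its marginals. Let $b\to\infty$ slowly. Then, given $(G,Y)$, the neighbourhoods of any fixed number of uniform vertices are asymptotically independent. Define $Y^+$ in the same way from $G^+$, with the same $l$. We may couple so that $Y^+=Y$ whp.

Let $m_u$ be the conditional law of the rooted coloured hypergraph $(G,u)$ given $(G,Y)$, and let $\pi_N$ be the empirical law of the $m_u$. Its mean tends to $\nu$ in probability. Passing to a subsequence, we may assume that $\pi_N$ converges in distribution to a random signal $\pi$, which carries no information about marks.

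\emph{Step 2: the edges at $v$.} Let $s$ consist of the colour of $v$ and the edges containing $v$. Let $\E_0$ refer to the law in which $(G,\sigma|_{[N]},Y)$ is unchanged and $s$ is drawn independently from the reference. Let $\Lambda$ be the density of the true law with respect to this one, so that $\E\log\Lambda=J(G^+)-J(G)$.

The neighbourhood of $v$ tends in law to $\sP$ under $\E_0$, and to $\nu$ under $\E$. Take local functions $V',W'$ which converge slowly to $V,W$ and obey the same bounds, and evaluate $V'$ at $v$. Then $\E_0V'\to1$ and $\E\log V'\to D(\nu\|\sP)$. The hypothesis and Pinsker's inequality give
\begin{equation}\label{eq:star}
\E\log(\Lambda/V')\to0,\qquad\E_0|\Lambda-V'|\to0 .
\end{equation}

\emph{Step 3: $\pi$ is a fixed point.} Define $m_u^+$ and $\pi_N^+$ from $(G^+,Y^+)$. By~\eqref{eq:star}, up to vanishing errors we may compute these posteriors under the law with density proportional to $V'$. Under $\E_0$ the neighbours of $v$ are uniform, so Step~1 applies to them together with one more uniform vertex $u$.

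Bayes' rule now has two consequences. First, $m_u^+-m_u\to0$, and so $\pi_N^+-\pi_N\to0$, weakly in probability. Second, $(\pi_N,m_v^+)$ converges in distribution to $(\pi,m)$, where $m$ has law $T\pi$ given $\pi$. But by exchangeability, $m_v^+$ has law $\pi_N^+$ given $\pi_N^+$. Hence almost surely $T\pi=\pi$, and so $\cB(\pi)\le0$.

\emph{Step 4: the two terms.} Let $\langle\cdot\rangle$ be the conditional mean under $\E_0$ given $(G^+,Y)$. By convexity, the log-sum inequality and~\eqref{eq:star},
\[
K(G^+)-K(G)\le\E\log\langle\Lambda\rangle\le\E\log\langle V'\rangle+o(1).
\]
The degree of $v$ is uniformly integrable. So by~\eqref{eq:VW} and~\eqref{eq:star}, the right side is $\E_0[\langle V'\rangle\log\langle V'\rangle]+o(1)$. By Step~1 this tends to $\E S(\pi)$.

By exchangeability we may take $v$ as the first vertex of $e$, and then $w(e)=\Lambda(s+e)/\Lambda(s)$. Evaluating $W'$ at the vertices of $e$, we have
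\[
\E|w(e)-W'|\le\E_0|\Lambda(s+e)-\Lambda(s)W'| .
\]
By Mecke's formula, replacing $\Lambda$ by $V'$ on the right costs $O(\E_0[(1+\deg v)|\Lambda-V'|])=o(1)$. The expression then tends to $0$ by~\eqref{eq:VW}. So Step~1 and Fatou's lemma give
\[
\liminf\E\,h\big(\E[w(e)\,|\,G^+,Y^+,e]\big)\ge\E Q(\pi).
\]
Since $\E S(\pi)\le\frac{(r-1)d}r\E Q(\pi)$ by Step~3, the lemma follows.
\end{proof}

\subsection{Summing the increments}
\begin{proof}[Proof of Lemma~\ref{lem:C}]
Take $(t,x)$ from Lemma~\ref{lem:energy}, and let $K_n,J_n$ refer to the planted hypergraph $\bG_{n,R}$ of $\nu_t$. We let $n\to\infty$, then $R\to\infty$, and then $(t,x)\to(1,1)$.

Under the first two limits, the restriction to $[xn]$ converges to $\nu_{tx^{r-1}}$. So Lemmas~\ref{lem:first}, \ref{lem:plant} and~\ref{lem:energy} give
\[
\frac{J_n(n,1)-J_n(xn,1)}{(1-x)n}\le D(\nu\|\sP)+o(1).
\]
By exchangeability and data processing, $J_n(N+1,u)-J_n(N,u)$ is non-decreasing in both $N$ and $u$. It therefore satisfies the same bound for all $N\le xn$ and $u\le1$.

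For $y\in I=[x^{2r},x^{2r-1}]$ and $x^2n\le N\le xn$, put $u_N=y(n/N)^{r-1}\le x$. For any such choices, the hypergraph on $[N+1]$ thinned by $u_N$ converges to $\nu$ under the three limits. So Lemma~\ref{lem:cav} applies to it. The error is uniform, since otherwise we could select a sequence violating that lemma.

We next remove $Y^+$. Put $z=z_n(td)$. By Fact~\ref{fact:thin},
\[
\partial_uK_n(N+1,u)=z(N+1)^r\kappa_N(u),
\]
where $\kappa_N$ is non-decreasing. Consider the edges born in $(u,u+n^{-1/2}]$, where $u=u_N$. Their relative entropy given $(G^+,Y^+)$ is at least $n^{-1/2}z(N+1)^r$ times the expectation in Lemma~\ref{lem:cav}. Given $G^+$ alone, it is at most $n^{-1/2}z(N+1)^r\kappa_N(u+n^{-1/2})$. The two relative entropies differ by at most $\log n$, while $z(N+1)^r=\Theta(n)$. So that expectation is at most $\kappa_N(u+n^{-1/2})+o(1)$.

The increments of $K_n$ in $N$ are bounded by those of $J_n$, and $ty\to1$. Thus, given $\eta>0$, we can fix $t,x,R$ so that for all large $n$,
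\[
K_n(N+1,u_N)-K_n(N,u_N)\le\tfrac{(r-1)d}r\,ty\,\kappa_N(u_N+n^{-1/2})+\eta .
\]
Since $u_N-u_{N+1}\ge(r-1)yn^{r-1}(N+1)^{-r}$, we also have
\[
K_n(N+1,u_N)-K_n(N+1,u_{N+1})\ge\tfrac{(r-1)d}r\,ty\,\kappa_N(u_{N+1}).
\]
As $K_n=O(n)$, the monotone functions $\kappa_N$ are uniformly bounded on $[0,\frac{1+x}2]$. So the average of $\kappa_N(u_N+n^{-1/2})-\kappa_N(u_{N+1})$ over $y\in I$ is $O(n^{-1/2})$.

Subtract the two inequalities, average over $y$, and sum over $N$. Let $\bar K_N$ be the average of $K_N(N,y)$ over $I$. By~\eqref{eq:scale} we obtain
\[
\bar K_{\lfloor xn\rfloor}\le\bar K_{\lfloor x^2n\rfloor}+\eta(x-x^2)n+o(n).
\]
Hence $\limsup\bar K_N/N\le\eta$. By monotonicity in $y$, we have $K_n(n,x^{2r})\le2\eta n$ for \emph{all} large $n$.

We may also assume that $\bG_{n,R}$, thinned by $x^{2r}$, is so close to $\nu$ that its expected value of $M_k$ is at least $(\Psi_k(\nu)-\eta)n$. Its reference has average degree at most $d$, and $M_k$ is increasing. So Fact~\ref{fact:conc} with $\theta=\sqrt\eta$ gives $\E M_k(\bH_n(d))\ge(\Psi_k(\nu)-O(\sqrt\eta))n$ for all large $n$.
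\end{proof}

\section{Concluding remarks}

\subsection{Evaluating the limit}
Our formula for $\lambda_r(d)$ is infinite-dimensional, and we do not obtain a closed form. Similarly, Theorem~\ref{thm:crit} identifies the constant for every $r$ with that for graphs, but we do not evaluate it here.

\subsection{Regularity and fluctuations}
For graphs, the limit is locally bi-Lipschitz above the threshold~\cite{BWY}. It would be interesting to know whether this holds for $r\ge3$, and whether $L_C$ satisfies a central limit theorem.

\end{document}
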